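\documentclass[10pt]{amsart}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm,mathrsfs,booktabs}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Pc}{\mathscr{P}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\grad}{\bar{\nabla}}
\newcommand{\se}{\bar{\mathrm{P}}}
\newcommand{\sg}{\mathrm{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\II}{\mathrm{I\!I}}
\newcommand{\SN}{\sum_{i=1}^N}
\newcommand{\SZ}{\sum_{i=0}^N}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}
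\newcommand{\bv}{\mathbf{v}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\IWC}{\mathrm{IWC}}

\title[The It\^o--Wasserstein curvature condition through particles]{The It\^o--Wasserstein curvature condition through finite particle systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Martin showed that a Stochastic Differential Equation on the Wasserstein space over a closed Riemannian manifold $M$ which satisfies his curvature condition $\IWC(K)$ obeys a contraction estimate, a gradient estimate and a local Poincar\'e inequality, and is ergodic when $K>0$. We give a short proof of this theorem. The normal part of the Wasserstein curvature tends to zero at finitely supported measures, so that $\IWC(K)$ is equivalent to a classical condition for the $n$-particle systems on the compact manifolds $M^n$. The three inequalities then follow from their finite-dimensional versions by density. The differentiability of the semigroup is also deduced from the particle systems. Neither the diffeomorphism group, nor infinite-dimensional covariant equations, nor entropic interpolations are needed.
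\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Since the work of Bakry and \'Emery \cite{BE}, lower curvature bounds have been a standard way to prove that a diffusion forgets its initial condition. For a Stochastic Differential Equation (SDE), a related method is to drive two solutions by the same noise and to estimate their distance. On a manifold this amounts to estimating the derivative of the flow, whose norm obeys a formula of Elworthy, see \cite{Elw} and \cite[Section 5]{Li}. Cattiaux and Guillin \cite{CG} used this synchronous coupling to derive functional inequalities on $\RR^d$.

Wang \cite{Wang} constructed diffusions on the Wasserstein space over $\RR^d$ by means of Image-dependent SDEs and gave a criterion for their ergodicity. Martin extended the construction to a closed manifold $M$ in \cite{Mar25}. In \cite{Mar26} he introduced the It\^o--Wasserstein curvature condition $\IWC(K)$, which is stated in terms of Otto's geometry on the space $\Pc_\infty$ of smooth positive measures, and he proved that it implies the stability properties in Theorem \ref{main} below. His proof, the only one we know of, takes place in $\Pc_\infty$. It constructs versions of the flow that are differentiable along paths of measures, lifts the equation to the diffeomorphism group, solves a covariant SDE on an inverse limit of Hilbert bundles, and computes the equation of the horizontal projection. Since $\Pc_\infty$ is not known to be geodesically convex, it then joins two measures by entropic interpolations.

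The purpose of this paper is to replace these steps by one observation. The form appearing in $\IWC(K)$ is the sum of a term which is continuous in the measure $\mu$ and of squared $L^2(\mu)$-distances from certain vector fields to the space of gradients. On a finite set, every vector field agrees with a gradient. These distances therefore tend to zero when $\mu$ approaches an empirical measure, and what remains is the finite-dimensional condition for the particle system on $M^n$. The flow preserves empirical measures, and they are dense, so the estimates can be carried out on compact manifolds.

The use of discrete measures has close precedents for deterministic problems on flat spaces. Cavagnari, Savar\'e and Sodini \cite{CSS}, and independently Parker \cite{Par}, used them to pass from dissipativity or convexity along optimal couplings to the same property along all couplings. Gangbo and M\'esz\'aros \cite{GM} deduced the regularity of functions of a measure from estimates on their restrictions to $n$ particles, and Subsection \ref{S reg} follows their strategy. Empirical measures also occur in \cite[Appendix A.2]{Mar26}, where they serve to prove It\^o's formula. Our contribution is the transfer of $\IWC(K)$ to the particle systems (Proposition \ref{key}) and the resulting proof.

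\subsection{Prerequisites from stochastic calculus and geometry}

Let $(W^1,\dots,W^N)$ be a Brownian motion. We set $W^0_t=t$ and write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. We use two textbook facts about an It\^o equation $\mathrm{d}X_t=\SZ a_i(X_t)\dd W^i_t$ on a Euclidean space, with compactly supported $\Cc^2$ coefficients.
\begin{enumerate}
\item[(F1)] The unique solution is Markov and has a version such that $X_t(x)$ and $D_xX_t$ are continuous in $(t,x)$. The process $V_t=D_xX_t(v)$ solves $\mathrm{d}V_t=\SZ Da_i(X_t)V_t\dd W^i_t$, and $\sup_{x,\,t\le T}\|D_xX_t\|_p<\infty$ for all finite $p$ and $T$. See \cite[Chapter 4]{Kun}.
\item[(F2)] If $f$ is $\Cc^2$ with compact support, then $u(t,x)=\EE[f(X_t(x))]$ is of class $\Cc^{1,2}$ and $\partial_tu=Lu$, where $L$ is the generator. See \cite[Chapter 5]{Fri}.
\end{enumerate}

Let $E$ be a closed connected Riemannian manifold. By Nash's theorem we regard it as a submanifold of a Euclidean space, with second fundamental form $\II$. If $A$ is a tangent field, $\xi$ a normal field and $v\in TE$, the equations of Gauss and Weingarten read
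\begin{equation}\label{gauss}
\begin{gathered}
D_vA=\nabla_vA+\II(v,A),\qquad \langle D_v\xi,v\rangle=-\langle \xi,\II(v,v)\rangle,\\
\langle R(v,A)A,v\rangle=\langle\II(v,v),\II(A,A)\rangle-|\II(v,A)|^2 .
\end{gathered}
\end{equation}
For $\Cc^2$ vector fields $A_0,\dots,A_N$ on $E$, the It\^o equation $\mathrm{d}^\nabla X_t=\SZ A_i(X_t)\dd W^i_t$ takes the following form in the ambient space:
\begin{equation}\label{ambient}
\mathrm{d}X_t=\SN A_i(X_t)\dd W^i_t+\Big(A_0+\frac12\SN\II(A_i,A_i)\Big)(X_t)\dd t .
\end{equation}
Its solutions stay in $E$, and (F1) and (F2) apply once the coefficients are extended. We denote its semigroup by $\sg_t$.

\subsection{The finite-dimensional estimates}

For $v\in TE$, let
\[
\mathfrak{c}(v)=\SN\big(\langle R(v,A_i)A_i,v\rangle-|\nabla_vA_i|^2\big)-2\langle\nabla_vA_0,v\rangle .
\]
Condition $\HC(K)$ requires that $\mathfrak c(v)\ge K|v|^2$ for all $v\in TE$. Set $C(K,t)=\int_0^te^{-Ks}\dd s$. The next result is known, see \cite{Li}, \cite{CG} and \cite[Subsection 1.2]{Mar26}. We include its proof.

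\begin{prop}\label{finite}
Let $x,y\in E$, $t\geq 0$ and $f\in\Cc^1(E)$. Then $\sg_tf\in\Cc^1(E)$ and
\begin{equation}\label{dP}
\langle\nabla\sg_tf(x),v\rangle=\EE\big[\langle\nabla f(X_t(x)),D_xX_t(v)\rangle\big],\qquad v\in T_xE .
\end{equation}
If $\HC(K)$ holds and $\SN|A_i|^2\le\sigma^2$ on $E$, then
\begin{enumerate}
\item[(i)] $\EE[d_E^2(X_t(x),X_t(y))]\le e^{-Kt}d_E^2(x,y)$;
\item[(ii)] $|\nabla\sg_tf|^2\le e^{-Kt}\,\sg_t(|\nabla f|^2)$;
\item[(iii)] $\sg_t(f^2)-(\sg_tf)^2\le\sigma^2C(K,t)\,\sg_t(|\nabla f|^2)$.
\end{enumerate}
\end{prop}

\begin{proof}
The moment bounds in (F1) allow us to differentiate under the expectation and show that the derivative is continuous. This gives the first claim.

Let $V_t=D_xX_t(v)$, which is tangent to $E$. By (F1), \eqref{ambient} and It\^o's formula, $|V_t|^2$ is a martingale plus a drift. By \eqref{gauss}, the rate of this drift is
\[
\SN\big(|\nabla_{V_t}A_i|^2+|\II(V_t,A_i)|^2\big)+2\langle\nabla_{V_t}A_0,V_t\rangle-\SN\langle\II(A_i,A_i),\II(V_t,V_t)\rangle=-\mathfrak c(V_t).
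\]
Under $\HC(K)$ we thus have $\EE|V_t|^2\le e^{-Kt}|v|^2$. Together with \eqref{dP} and the Cauchy--Schwarz inequality, this proves (ii). If $\gamma:[0,1]\to E$ is a minimizing geodesic from $x$ to $y$, then $d_E^2(X_t(x),X_t(y))\le\int_0^1|D_{\gamma(s)}X_t(\dot\gamma(s))|^2\dd s$, and taking expectations proves (i).

For (iii) we may assume that $f$ is smooth, by approximation in $\Cc^1(E)$. By (F2) and It\^o's formula applied to $\sg_{t-s}f(X_s)$,
\[
f(X_t)-\sg_tf(x)=\SN\int_0^t\langle A_i,\nabla\sg_{t-s}f\rangle(X_s)\dd W^i_s .
\]
By It\^o's isometry and (ii), the variance of $f(X_t)$ is at most
\[
\sigma^2\int_0^t\sg_s\big(|\nabla\sg_{t-s}f|^2\big)(x)\dd s\le\sigma^2\,\sg_t(|\nabla f|^2)(x)\int_0^te^{-K(t-s)}\dd s.\qedhere
\]
\end{proof}

\subsection{Structure of the paper}

Section \ref{S2} recalls the calculus on the Wasserstein space $\Pc$ and restricts it to empirical measures. Section \ref{S3} shows that the flow is continuous and that its semigroup preserves $\Cc^1(\Pc)$; curvature plays no role there. Section \ref{S4} transfers $\IWC(K)$ to the particle systems and completes the proof of the following result, which is the main theorem of \cite{Mar26}.

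\begin{thm}\label{main}
Let $\bar Z_0,\dots,\bar Z_N\in\Gamma^2(T\Pc)$ satisfy $\IWC(K)$ for some $K\in\RR$. Let $\Mc_t$ be the flow of \eqref{SDE}, with semigroup $\se_t$, and let $|\bar Z|_{2,\infty}^2=\sup_{\mu\in\Pc}\SN|\bar Z_i(\mu)|_\mu^2$. The following hold for all $t\ge0$.
\begin{enumerate}
\item[(i)] For $\mu,\nu\in\Pc$ and $\vartheta_1,\vartheta_2\in\Pc(\Pc)$,
\[
\EE\big[W_2^2(\Mc_t(\mu),\Mc_t(\nu))\big]\le e^{-Kt}W_2^2(\mu,\nu),\qquad
\bm W_2^2(\vartheta_1\se_t,\vartheta_2\se_t)\le e^{-Kt}\bm W_2^2(\vartheta_1,\vartheta_2).
\]
\item[(ii)] If $F\in\Cc^1(\Pc)$, then $\se_tF\in\Cc^1(\Pc)$ and
\[
|\grad\se_tF(\mu)|_\mu^2\le e^{-Kt}\,\se_t(|\grad F|^2)(\mu),\qquad\mu\in\Pc .
\]
\item[(iii)] If $F\in\Cc^1(\Pc)$, then
\[
\se_t(F^2)(\mu)-(\se_tF)^2(\mu)\le|\bar Z|_{2,\infty}^2\,C(K,t)\,\se_t(|\grad F|^2)(\mu),\qquad\mu\in\Pc .
\]
\item[(iv)] If $K>0$, the semigroup has exactly one invariant measure $\Lambda\in\Pc(\Pc)$, and $\bm W_2(\vartheta\se_t,\Lambda)\to0$ as $t\to\infty$ for every $\vartheta\in\Pc(\Pc)$.
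\end{enumerate}
\end{thm}

In \cite[Subsection 4.3]{Mar26} the vector fields have three derivatives in the measure, and (iii) is obtained for $F\in\Cc^2(\Pc)$ with the constant $2|\bar Z|^2_{2,\infty}$. (The square is omitted in the statement there, but appears in the proof.) Section \ref{S5} treats lifts of equations on $M$ and shows that the constant in (iii) is optimal.

\section{Reminders on the Wasserstein space}\label{S2}

\subsection{Geometric setting}

From now on $M\subset\RR^d$ is a closed connected Riemannian manifold of positive dimension. Its distance $d_M$ is bi-Lipschitz equivalent to the Euclidean one. The space $\Pc$ of probability measures on $M$ carries the quadratic Wasserstein distance $W_2$, which metrizes weak convergence and makes $\Pc$ compact. The subset $\Pc_\infty$ of measures with a smooth positive density is dense. We write $\bm W_2$ for the quadratic Wasserstein distance on $\Pc(\Pc)$. We shall often use that $\mu\mapsto\int h(x,\mu)\dd\mu(x)$ is continuous whenever $h$ is continuous on $M\times\Pc$.

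Let $\langle\cdot,\cdot\rangle_\mu$ and $|\cdot|_\mu$ be the scalar product and the norm of $L^2(M,TM;\mu)$. The tangent space $\bar T_\mu\Pc$ is the closure of $\{\nabla f:f\in\Cc^\infty(M)\}$ in this space. The orthogonal projection onto it is $\Pi_\mu$, and $\Pi_\mu^\perp=\mathrm{Id}-\Pi_\mu$.

\begin{defi}\label{C1}
A continuous function $F:\Pc\to\RR$ belongs to $\Cc^1(\Pc)$ if there is a continuous map $(\mu,x)\mapsto\grad F(\mu)(x)\in T_xM$ such that, for every $\mu\in\Pc$, we have $\grad F(\mu)\in\bar T_\mu\Pc$ and
\begin{equation}\label{Ldiff}
F((\exp A)_*\mu)=F(\mu)+\langle\grad F(\mu),A\rangle_\mu+o(|A|_\mu),\qquad A\in L^2(M,TM;\mu).
\end{equation}
We write $|\grad F|^2$ for the continuous function $\mu\mapsto|\grad F(\mu)|_\mu^2$.
\end{defi}

This is the $L$-differentiability used in \cite{Mar26}. It includes differentiability along the flow of a smooth field $\nabla f$, since for small $s$ this flow equals $\exp A_s$ with $A_s=s\nabla f+O(s^2)$ uniformly. Vector-valued functions are treated componentwise.

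\medskip
\noindent\textbf{Vector fields.} An element of $\Gamma^2(T\Pc)$ is a map $\bar Z(\mu)=Z(\cdot,\mu)=\nabla\phi(\cdot,\mu)$, where $\phi:M\times\Pc\to\RR$ has two derivatives in the measure. Precisely, $\phi(x,\cdot)$ and $\grad\phi(x,\cdot)(y)$ are in $\Cc^1(\Pc)$, and $\phi$, $\grad\phi$, $\grad^2\phi$ are smooth in their space variables, with all space derivatives jointly continuous. We put $\grad Z(x,\mu)(y)=\nabla_x\grad\phi(x,\mu)(y)$, viewed as a linear map from $T_yM$ to $T_xM$. For a smooth vector field $U$ on $M$, let
\begin{equation}\label{DUZ}
\mathcal D_UZ(x,\mu)=\nabla_UZ(x,\mu)+\int_M\grad Z(x,\mu)(y)\,U(y)\dd\mu(y).
\end{equation}
This is continuous on $M\times\Pc$. The integral is the gradient of the smooth function $x\mapsto\langle\grad\phi(x,\mu),U\rangle_\mu$.

\medskip
\noindent\textbf{Connection and curvature.} Let $\mu\in\Pc_\infty$ and $U=\nabla f$ with $f\in\Cc^\infty(M)$. The Levi-Civita connection and the curvature of Otto's metric are given by
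\begin{equation}\label{lott}
\grad_U\bar Z=\Pi_\mu(\mathcal D_UZ),\qquad
\langle\bar R(U,\bar Z)\bar Z,U\rangle_\mu=\int_M\langle R(U,Z)Z,U\rangle\dd\mu+3\,|\Pi_\mu^\perp\nabla_UZ|_\mu^2 ,
\end{equation}
see Lott \cite[Section 4 and Theorem 5.4]{Lott}. These are the expressions used in \cite{Mar26}. We need them only to spell out the hypothesis $\IWC(K)$.

\subsection{Empirical measures}

We give $M^n$ the metric $\langle\bu,\bv\rangle_n=\frac1n\sum_j\langle u_j,v_j\rangle$, with norm $|\cdot|_n$ and distance $d_n$. Its geodesics, connection, curvature and second fundamental form in $(\RR^d)^n$ are computed componentwise. For $\bx\in M^n$ and $F:\Pc\to\RR$, let
\[
\mu_\bx=\frac1n\sum_{j=1}^n\delta_{x_j},\qquad F_n(\bx)=F(\mu_\bx).
\]
By the law of large numbers, every $\mu\in\Pc$ is the limit of a sequence $\mu_{\bx^n}$ with $\bx^n\in M^n$. Two empirical measures can be written with a common, arbitrarily large $n$, by repeating their points. Moreover,
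\begin{equation}\label{birk}
W_2(\mu_\bx,\mu_\by)\le d_n(\bx,\by),\quad\text{with equality for a suitable ordering of }\by,
\end{equation}
because doubly stochastic matrices are convex combinations of permutation matrices.

\begin{lem}\label{lift}
If $F\in\Cc^1(\Pc)$, then $F$ is Lipschitz, $F_n\in\Cc^1(M^n)$ and $(\nabla F_n(\bx))_j=\grad F(\mu_\bx)(x_j)$. In particular, $|\nabla F_n(\bx)|_n=|\grad F(\mu_\bx)|_{\mu_\bx}$.
\end{lem}

\begin{proof}
Let $\gamma:[0,1]\to M^n$ be a geodesic. Any two of its components either coincide or meet only finitely many times. Hence, for all but finitely many $s$, some vector field $A$ satisfies $A(\gamma_j(s))=\dot\gamma_j(s)$ for all $j$, and then $\mu_{\gamma(s+h)}=(\exp hA)_*\mu_{\gamma(s)}$. By \eqref{Ldiff} and the continuity of $F$,
\begin{equation}\label{ftc}
F_n(\gamma(1))-F_n(\gamma(0))=\int_0^1\frac1n\sum_j\big\langle\grad F(\mu_{\gamma(s)})(\gamma_j(s)),\dot\gamma_j(s)\big\rangle\dd s .
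\end{equation}
As $\grad F$ is continuous, this proves the claims about $F_n$. By \eqref{birk} and density, $F$ is Lipschitz with constant $\sup_{\mu,x}|\grad F(\mu)(x)|$.
\end{proof}

\begin{rem}\label{coeff}
Let $\bar Z=\nabla\phi\in\Gamma^2(T\Pc)$. Formula \eqref{ftc} holds for $\phi(x,\cdot)$ and $\grad\phi(x,\cdot)(y)$, and it can be differentiated in $x$ and $y$ under the integral sign. Consequently $Z$, its space derivative and $\grad Z$ are Lipschitz in all their arguments, and they become $\Cc^1$ functions when $\mu$ is replaced by $\mu_\bx$. It follows that
\[
\bZ(\bx)=\big(Z(x_j,\mu_\bx)\big)_{1\le j\le n}
\]
is a $\Cc^2$ vector field on $M^n$, with
\begin{equation}\label{chain}
(\nabla_\bu\bZ)_j=\nabla_{u_j}Z(x_j,\mu_\bx)+\frac1n\sum_{k}\grad Z(x_j,\mu_\bx)(x_k)\,u_k .
\end{equation}
\end{rem}

The next lemma is a converse to Lemma \ref{lift}, in the spirit of \cite{GM}. A \emph{modulus} is a continuous, concave, nondecreasing function $\omega$ on $\RR_+$ with $\omega(0)=0$. Every continuous function on a compact metric space has such a modulus of continuity, and concavity gives
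\begin{equation}\label{mod}
\omega(s)\le\omega(\delta)\,(1+s/\delta),\qquad s\ge0,\ \delta>0 .
\end{equation}

\begin{lem}\label{crit}
Let $G:\Pc\to\RR$ be continuous, with $G_n\in\Cc^1(M^n)$ for all $n$. Assume that there is a modulus $\omega$ such that, for all $n$ and all $\bx,\by\in M^n$,
\begin{equation}\label{equi}
|(\nabla G_n(\bx))_1-(\nabla G_n(\by))_1|\le\omega\big(d_M(x_1,y_1)+d_n(\bx,\by)\big),
\end{equation}
the difference being taken in $\RR^d$. Then $G\in\Cc^1(\Pc)$.
\end{lem}

\begin{proof}
\emph{Construction of the gradient.} Since $G_n$ is symmetric, $(\nabla G_n(\bx))_j=(\nabla G_n(\bx))_k$ whenever $x_j=x_k$. For a smooth field $A$, the sum $\frac1n\sum_j\langle(\nabla G_n(\bx))_j,A(x_j)\rangle$ is the derivative of $G((\exp sA)_*\mu_\bx)$ at $s=0$, so it depends on $n$ and $\bx$ only through $\mu_\bx$. Hence
\[
(\nabla G_n(\bx))_j=g(\mu_\bx,x_j)
\]
for a function $g$ defined on the pairs formed by an empirical measure and one of its atoms. These pairs are dense in $\Pc\times M$.

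Given two such pairs $(\mu,x)$ and $(\nu,y)$, write $\mu=\mu_\bx$ and $\nu=\mu_\by$ with $x_1=x$ and $d_n(\bx,\by)=W_2(\mu,\nu)$. Exchanging two coordinates of $\by$, we obtain $y_1=y$ and increase $d_n(\bx,\by)$ by at most $\sqrt{2/n}\operatorname{diam}M$. Letting $n\to\infty$ in \eqref{equi} gives
\[
|g(\mu,x)-g(\nu,y)|\le\omega\big(d_M(x,y)+W_2(\mu,\nu)\big).
\]
So $g$ extends to $\Pc\times M$ with the same modulus, and $g(\mu,x)\in T_xM$.

\emph{The expansion \eqref{Ldiff}.} Integrate $\nabla G_n$ along $\gamma(s)=\exp_\bx(s\bv)$. Since $\ddot\gamma_j=\II(\dot\gamma_j,\dot\gamma_j)$, we have $|\dot\gamma_j(s)-v_j|\le C|v_j|^2$ on $[0,1]$. Using \eqref{mod} with $\delta=|\bv|_n$, we get
\begin{align*}
\Big|G_n(\exp_\bx\bv)-G_n(\bx)-\frac1n\sum_j\langle g(\mu_\bx,x_j),v_j\rangle\Big|
&\le\frac1n\sum_j\omega(|v_j|+|\bv|_n)\,|v_j|+C|\bv|_n^2\\
&\le3\,\omega(|\bv|_n)\,|\bv|_n+C|\bv|_n^2,
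\end{align*}
with $C$ independent of $n$. Given $\mu\in\Pc$ and $A\in L^2(M,TM;\mu)$, take independent points $x_j$ of law $\mu$ and $v_j=A(x_j)$. As $n\to\infty$, the law of large numbers yields
\[
\big|G((\exp A)_*\mu)-G(\mu)-\langle g(\mu,\cdot),A\rangle_\mu\big|\le3\,\omega(|A|_\mu)\,|A|_\mu+C|A|_\mu^2 .
\]

\emph{Tangency.} Let $\mu_{\bx^n}\to\mu$ and let $\ell:[0,1]\to M$ be a piecewise smooth loop. Replace the first coordinate of $\bx^n$ by $\ell(s)$, and call $\mu^n_s$ the resulting empirical measure. Then $\mu^n_s\to\mu$ uniformly in $s$, so
\[
0=n\big(G(\mu^n_1)-G(\mu^n_0)\big)=\int_0^1\langle g(\mu^n_s,\ell(s)),\dot\ell(s)\rangle\dd s\longrightarrow\int_0^1\langle g(\mu,\ell(s)),\dot\ell(s)\rangle\dd s .
\]
Thus $g(\mu,\cdot)$ is the gradient of a $\Cc^1$ function, and it belongs to $\bar T_\mu\Pc$.
\end{proof}

\section{Stochastic calculus on the Wasserstein space}\label{S3}

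\subsection{SDEs on \texorpdfstring{$\Pc$}{P} and their particle systems}

Fix $\bar Z_0,\dots,\bar Z_N\in\Gamma^2(T\Pc)$ and consider
\begin{equation}\label{SDE}
\bar{\mathrm d}^{\grad}\Mc_t(\mu)=\SN\bar Z_i(\Mc_t(\mu))\dd W^i_t+\bar Z_0(\Mc_t(\mu))\dd t,\qquad\Mc_0(\mu)=\mu .
\end{equation}

\noindent\textbf{Image-dependent solutions.} Let $a_i=Z_i$ for $i\ge1$ and $a_0=Z_0+\frac12\SN\II(Z_i,Z_i)$. By definition, the flow of \eqref{SDE} is given by continuous adapted $M$-valued processes $\varphi_t(x,\mu)$, jointly measurable for each $\mu$, such that
\begin{equation}\label{ID}
\varphi_t(x,\mu)=x+\SZ\int_0^ta_i\big(\varphi_s(x,\mu),\Mc_s(\mu)\big)\dd W^i_s,\qquad\Mc_t(\mu)=\varphi_t(\cdot,\mu)_*\mu .
\end{equation}
The statement of Theorem \ref{main} presupposes this flow, which is constructed in \cite[Theorem 4.11]{Mar25} following \cite{Wang}. We set $\se_tF(\mu)=\EE[F(\Mc_t(\mu))]$ and define $\vartheta\se_t$ by $\int F\dd(\vartheta\se_t)=\int\se_tF\dd\vartheta$.

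\medskip
\noindent\textbf{Particle systems.} For $\bx\in M^n$, let $\bX_t(\bx)$ have components $X^j_t=\varphi_t(x_j,\mu_\bx)$. Then $\Mc_t(\mu_\bx)$ is the empirical measure of $\bX_t(\bx)$. Comparing \eqref{ID} with \eqref{ambient}, we see that $\bX_t$ solves the ordinary SDE
\begin{equation}\label{part}
\mathrm d^\nabla\bX_t=\SZ\bZ_i(\bX_t)\dd W^i_t
\end{equation}
on $M^n$, whose coefficients are $\Cc^2$ by Remark \ref{coeff}. If $\sg^n_t$ denotes its semigroup, then
\begin{equation}\label{inter}
\Mc_t(\mu_\bx)=\mu_{\bX_t(\bx)}\quad\text{and}\quad(\se_tF)_n=\sg^n_tF_n .
\end{equation}

\subsection{Continuity of the flow}

Fix $T>0$. In the rest of this section, times lie in $[0,T]$, and the constants $C$ do not depend on $n$ or on the initial conditions. All our estimates come from the following form of Gr\"onwall's lemma.

\begin{lem}\label{gron}
Let $(S,\pi)$ be a probability space, $p\ge2$, $q\ge1$, and let $r:S\to\RR_+$ be bounded and measurable. Let $Y_t(z)=Y_0(z)+\SZ\int_0^tH^i_s(z)\dd W^i_s$, $z\in S$, be a measurable family of It\^o processes in $\RR^d$ such that $u_t(z)=\|Y_t(z)\|_p$ is bounded. Assume that, for all $i$, $t$ and $z$,
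\[
u_0(z)\le L\,r(z),\qquad\|H^i_t(z)\|_p\le L\big(u_t(z)+|u_t|_{L^q(\pi)}+r(z)\big).
\]
Then $u_t(z)\le C\big(r(z)+|r|_{L^q(\pi)}\big)$ for all $t$ and $z$, where $C$ depends only on $L,N,d,p,T$.
\end{lem}

\begin{proof}
Let $m_t=|u_t|_{L^q(\pi)}$. The Burkholder--Davis--Gundy and Minkowski inequalities give
\[
u_t(z)^2\le Cr(z)^2+C\int_0^t\big(u_s(z)^2+m_s^2\big)\dd s .
\]
By Gr\"onwall's lemma, $u_t(z)\le Cr(z)+C(\int_0^tm_s^2\dd s)^{1/2}$. Taking the $L^q(\pi)$ norm, squaring and applying Gr\"onwall's lemma again, we find $m_t\le C|r|_{L^q(\pi)}$. We insert this in the previous bound.
\end{proof}

\begin{prop}\label{cont}
For all $x,y\in M$ and $\mu,\nu\in\Pc$,
\[
\|d_M(\varphi_t(x,\mu),\varphi_t(y,\nu))\|_4\le C\big(d_M(x,y)+W_2(\mu,\nu)\big),\qquad
\|W_2(\Mc_t(\mu),\Mc_t(\nu))\|_4\le C\,W_2(\mu,\nu).
\]
In particular, the law of $(\Mc_t(\mu),\Mc_t(\nu))$ depends continuously on $(\mu,\nu)$, and $\se_t$ preserves continuous functions.
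\end{prop}

\begin{proof}
Let $\pi$ be an optimal coupling of $\mu$ and $\nu$ on $S=M^2$. Let $Y_t(x,y)=\varphi_t(x,\mu)-\varphi_t(y,\nu)$ and $u_t=\|Y_t\|_4$. The image of $\pi$ under the two flows couples $\Mc_t(\mu)$ and $\Mc_t(\nu)$, so
\[
\|W_2(\Mc_t(\mu),\Mc_t(\nu))\|_4^2\le C\,\Big\|\int|Y_t|^2\dd\pi\Big\|_2\le C\,|u_t|^2_{L^2(\pi)} .
\]
Since the $a_i$ are Lipschitz, Lemma \ref{gron} applies with $p=4$, $q=2$ and $r=d_M$. Both bounds follow, because $|r|_{L^2(\pi)}=W_2(\mu,\nu)$.
\end{proof}

\subsection{Regularity of the semigroup}\label{S reg}

The next result is used only for Theorem \ref{main}(ii), whose left-hand side must be shown to exist and to be continuous. In \cite{Wang} and \cite{Mar26} such statements are obtained by differentiating the flow with respect to the measure. Here we differentiate \eqref{part} with respect to one particle.

\begin{prop}\label{reg}
If $F\in\Cc^1(\Pc)$, then $\se_tF\in\Cc^1(\Pc)$.
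\end{prop}

\begin{proof}
The function $G=\se_tF$ is continuous, and $G_n=\sg^n_tF_n$ is $\Cc^1$ by Lemma \ref{lift} and Proposition \ref{finite}. By Lemma \ref{crit}, it suffices to prove \eqref{equi}.

Fix $\bx\ne\by$ in $M^n$ and a unit vector $e\in\RR^d$. Let $e_x$ be the orthogonal projection of $e$ on $T_xM$, and let $V_t=D_\bx\bX_t(ne_{x_1},0,\dots,0)$. A tilde marks the objects built from $\by$ instead of $\bx$. By \eqref{dP},
\begin{equation}\label{rep}
\langle(\nabla G_n(\bx))_1,e\rangle=\frac1n\sum_k\EE\big[\langle\xi^k,V^k_t\rangle\big],\qquad\text{where }\xi^k=\grad F(\mu_{\bX_t})(X^k_t).
\end{equation}
By (F1) and Remark \ref{coeff},
\begin{equation}\label{lin}
\mathrm dV^k_s=\SZ\Big(b_i(X^k_s,\mu_{\bX_s})V^k_s+\frac1n\sum_lc_i(X^k_s,\mu_{\bX_s},X^l_s)V^l_s\Big)\dd W^i_s .
\end{equation}
Here $b_i$ and $c_i$ are the derivatives of $a_i$ in space and in measure, extended by zero on normal vectors. They are bounded Lipschitz functions with values in $d\times d$ matrices, and they do not depend on $n$.

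Let $\theta_1=n$ and $\theta_k=1$ for $k\ge2$, and let $\delta_k=d_M(x_k,y_k)+d_n(\bx,\by)$. Then
\begin{equation}\label{avg}
\frac1n\sum_k\theta_k\le2,\qquad\frac1n\sum_k\theta_k\delta_k\le\delta_1+2d_n(\bx,\by)\le3\delta_1 .
\end{equation}
We apply Lemma \ref{gron} twice, with the uniform measure on $S=\{1,\dots,n\}$ and $q=1$. First, with $p=4$ and $r=\theta$, it gives
\begin{equation}\label{V4}
\|V^k_s\|_4+\|\tilde V^k_s\|_4\le C\theta_k .
\end{equation}
Next, $V-\tilde V$ solves \eqref{lin} with the additional integrands $(b_i-\tilde b_i)\tilde V^k_s+\frac1n\sum_l(c_i-\tilde c_i)\tilde V^l_s$. By H\"older's inequality, Proposition \ref{cont}, \eqref{V4} and \eqref{avg}, their $L^2(\Omega)$ norms are at most
\[
C\delta_k\theta_k+\frac Cn\sum_l(\delta_k+\delta_l)\theta_l\le Cr_k,\qquad\text{where }r_k=\theta_k\delta_k+\delta_1 .
\]
Also $|V^k_0-\tilde V^k_0|\le Cr_k$, and the mean of $r$ is at most $4\delta_1$. Lemma \ref{gron} with $p=2$ therefore gives
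\begin{equation}\label{V2}
\frac1n\sum_k\|V^k_t-\tilde V^k_t\|_2\le C\delta_1 .
\end{equation}

Let $\omega$ be a modulus of continuity of $\grad F$ on $\Pc\times M$. By \eqref{mod} and Proposition \ref{cont}, we have $\|\xi^k-\tilde\xi^k\|_2\le C\omega(\delta_1)(1+\delta_k/\delta_1)$. Since the $\xi^k$ are bounded, \eqref{rep} and \eqref{avg}--\eqref{V2} yield
\[
\big|\langle(\nabla G_n(\bx))_1-(\nabla G_n(\by))_1,e\rangle\big|\le C\delta_1+C\omega(\delta_1)\,\frac1n\sum_k\Big(1+\frac{\delta_k}{\delta_1}\Big)\theta_k\le C\big(\delta_1+\omega(\delta_1)\big).
\]
As $e$ is arbitrary, this is \eqref{equi} with the modulus $s\mapsto C(s+\omega(s))$.
\end{proof}

\section{The It\^o--Wasserstein curvature condition and its consequences}\label{S4}

\subsection{From \texorpdfstring{$\IWC(K)$ to $\HC(K)$}{IWC(K) to HC(K)}}

Following \cite{Mar26}, for $\mu\in\Pc_\infty$ and $U=\nabla f$ with $f\in\Cc^\infty(M)$, let
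\[
\mathfrak C_\mu(U)=\SN\Big(\langle\bar R(U,\bar Z_i)\bar Z_i,U\rangle_\mu-|\grad_U\bar Z_i|_\mu^2\Big)-2\langle\grad_U\bar Z_0,U\rangle_\mu .
\]
Condition $\IWC(K)$ requires that $\mathfrak C_\mu(U)\ge K|U|_\mu^2$ for all such $\mu$ and $U$.

\begin{prop}\label{key}
Condition $\IWC(K)$ holds if and only if, for every $n$, the particle system \eqref{part} satisfies $\HC(K)$ on $M^n$.
\end{prop}

\begin{proof}
For $U=\nabla f$ and an arbitrary $\mu\in\Pc$, let
\[
Q_\mu(U)=\int_M\Big[\SN\big(\langle R(U,Z_i)Z_i,U\rangle-|\mathcal D_UZ_i|^2\big)-2\langle\mathcal D_UZ_0,U\rangle\Big]\dd\mu .
\]
For fixed $U$ this is continuous in $\mu$. Let $\mathfrak c_n$ be the form $\mathfrak c$ of the system \eqref{part}. By \eqref{DUZ} and \eqref{chain},
\begin{equation}\label{Qn}
Q_{\mu_\bx}(U)=\mathfrak c_n(\bu)\quad\text{and}\quad|U|_{\mu_\bx}=|\bu|_n,\qquad\text{where }u_j=U(x_j).
\end{equation}
Now let $\mu\in\Pc_\infty$. The integral in \eqref{DUZ} is a gradient, so $|\Pi_\mu\mathcal D_UZ_i|_\mu^2=|\mathcal D_UZ_i|_\mu^2-|\Pi_\mu^\perp\nabla_UZ_i|_\mu^2$. Since also $\Pi_\mu U=U$, formula \eqref{lott} gives
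\begin{equation}\label{CQ}
\mathfrak C_\mu(U)=Q_\mu(U)+4\SN|\Pi_\mu^\perp\nabla_UZ_i|_\mu^2 .
\end{equation}

Assume $\IWC(K)$. Let $\bx\in M^n$ have distinct coordinates and let $\bu\in T_\bx M^n$. Choose smooth functions $f,h_1,\dots,h_N$ on $M$ such that
\[
\nabla f(x_j)=u_j,\qquad\nabla h_i(x_j)=\nabla_{u_j}Z_i(x_j,\mu_\bx),\qquad1\le j\le n,
\]
and let $U=\nabla f$. As $\Pi_\mu^\perp$ is a contraction which annihilates $\nabla h_i$, \eqref{CQ} implies
\[
K|U|_\mu^2\le Q_\mu(U)+4\SN\int_M\big|\nabla_UZ_i(x,\mu)-\nabla h_i(x)\big|^2\dd\mu(x),\qquad\mu\in\Pc_\infty .
\]
Both sides are continuous on $\Pc$, so the inequality also holds at $\mu=\mu_\bx$. There the last sum vanishes, and \eqref{Qn} gives $K|\bu|_n^2\le\mathfrak c_n(\bu)$. Points with distinct coordinates are dense in $M^n$ and $\mathfrak c_n$ is continuous, so $\HC(K)$ holds.

Conversely, assume $\HC(K)$ on every $M^n$. By \eqref{Qn} and density, $Q_\mu(U)\ge K|U|_\mu^2$ for all $\mu\in\Pc$. Then \eqref{CQ} gives $\IWC(K)$.
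\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{key}, we may apply Proposition \ref{finite} to \eqref{part} for every $n$, with the same $K$. We may take $\sigma=|\bar Z|_{2,\infty}$, since $|\bZ_i(\bx)|_n=|\bar Z_i(\mu_\bx)|_{\mu_\bx}$.

(i) Let $\mu=\mu_\bx$ and $\nu=\mu_\by$, with equality in \eqref{birk}. By \eqref{inter},
\[
\EE\big[W_2^2(\Mc_t(\mu),\Mc_t(\nu))\big]\le\EE\big[d_n^2(\bX_t(\bx),\bX_t(\by))\big]\le e^{-Kt}d_n^2(\bx,\by)=e^{-Kt}W_2^2(\mu,\nu).
\]
By Proposition \ref{cont} and density, the inequality between the outer terms holds for all $\mu,\nu\in\Pc$. Integrating the law of $(\Mc_t(\mu),\Mc_t(\nu))$ against an optimal coupling of $\vartheta_1$ and $\vartheta_2$ produces a coupling of $\vartheta_1\se_t$ and $\vartheta_2\se_t$. Its cost is at most $e^{-Kt}\bm W_2^2(\vartheta_1,\vartheta_2)$.

(ii) and (iii) We have $\se_tF\in\Cc^1(\Pc)$ by Proposition \ref{reg}. By \eqref{inter} and Lemma \ref{lift}, the two inequalities at $\mu=\mu_\bx$ are exactly Proposition \ref{finite}(ii) and (iii) for $f=F_n$ at the point $\bx$. All their terms are continuous in $\mu$ by Propositions \ref{cont} and \ref{reg}. They therefore hold on $\Pc$.

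(iv) The one-particle semigroup $\sg^1_t$ is Feller on the compact space $M$. By the Krylov--Bogolyubov theorem it has an invariant probability measure $\bar\mu$. Since $\Mc_t(\delta_x)=\delta_{\bX_t(x)}$, the image $\Lambda$ of $\bar\mu$ under $x\mapsto\delta_x$ is invariant for $\se_t$. If $K>0$, then (i) gives, for every $\vartheta\in\Pc(\Pc)$,
\[
\bm W_2^2(\vartheta\se_t,\Lambda)\le e^{-Kt}\bm W_2^2(\vartheta,\Lambda)\longrightarrow0 .
\]
In particular, every invariant $\vartheta$ equals $\Lambda$.
\end{proof}

\section{Examples}\label{S5}

\subsection{Lifts of equations on \texorpdfstring{$M$}{M}}

Suppose that the fields $Z_i=\nabla\phi_i$ do not depend on the measure. Then $\mathfrak c_n(\bu)=\frac1n\sum_j\mathfrak c_1(u_j)$. By Proposition \ref{key}, $\IWC(K)$ is equivalent to $\HC(K)$ for the equation on $M$. In \cite[Subsection 5.1]{Mar26}, the implication from $\IWC(K)$ to $\HC(K)$ is proved for the circle and left open for other manifolds.

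\subsection{The constant in the local Poincar\'e inequality}

Take $N=1$, $Z_0=0$ and $Z_1=\nabla\phi$ with $\phi\in\Cc^\infty(M)$ nonconstant. By compactness $\HC(K)$, and hence $\IWC(K)$, holds for some $K$. Let $F(\mu)=\int\phi\dd\mu$, and let $x$ be a point where $|\nabla\phi|$ attains its maximum $\sigma=|\bar Z|_{2,\infty}$. At $\mu=\delta_x$ we have, as $t\to0$,
\[
\se_t(F^2)-(\se_tF)^2=\sigma^4t+o(t),\qquad C(K,t)\,\se_t(|\grad F|^2)=\sigma^2t+o(t).
\]
Thus the factor $|\bar Z|^2_{2,\infty}$ in Theorem \ref{main}(iii) cannot be lowered in general.

\section*{Notation table}

\begin{center}\small
\begin{tabular}{lll}
\toprule
 & \textbf{On $\Pc$} & \textbf{On $M^n$}\\
\midrule
Point and distance & $\mu$, $W_2$ & $\bx$, $d_n$\\
Tangent vector and norm & $U$, $|U|_\mu$ & $\bu$, $|\bu|_n$\\
Function and gradient & $F$, $\grad F$ & $F_n$, $\nabla F_n$\\
Driving vector fields & $\bar Z_i$ & $\bZ_i$\\
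Flow and semigroup & $\Mc_t$, $\se_t$ & $\bX_t$, $\sg^n_t$\\
Curvature form and condition & $\mathfrak C_\mu$, $\IWC(K)$ & $\mathfrak c_n$, $\HC(K)$\\
\bottomrule
\end{tabular}
\end{center}

\begin{thebibliography}{Wan19}

\bibitem[BE85]{BE} D.~Bakry and M.~\'Emery, \emph{Diffusions hypercontractives}, S\'eminaire de Probabilit\'es XIX, Lecture Notes in Math. 1123, Springer, 1985, 177--206.

\bibitem[CG14]{CG} P.~Cattiaux and A.~Guillin, \emph{Semi log-concave Markov diffusions}, S\'eminaire de Probabilit\'es XLVI, Lecture Notes in Math. 2123, Springer, 2014, 231--292.

\bibitem[CSS23]{CSS} G.~Cavagnari, G.~Savar\'e and G.~E.~Sodini, \emph{A Lagrangian approach to totally dissipative evolutions in Wasserstein spaces}, arXiv:2305.05211.

\bibitem[Elw82]{Elw} K.~D.~Elworthy, \emph{Stochastic Differential Equations on Manifolds}, London Math. Soc. Lecture Note Ser. 70, Cambridge University Press, 1982.

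\bibitem[Fri75]{Fri} A.~Friedman, \emph{Stochastic Differential Equations and Applications}, Vol.~1, Academic Press, 1975.

\bibitem[GM20]{GM} W.~Gangbo and A.~R.~M\'esz\'aros, \emph{Global well-posedness of master equations for deterministic displacement convex potential mean field games}, arXiv:2004.01660.

\bibitem[Kun90]{Kun} H.~Kunita, \emph{Stochastic Flows and Stochastic Differential Equations}, Cambridge University Press, 1990.

\bibitem[Li94]{Li} X.-M.~Li, \emph{Strong $p$-completeness of stochastic differential equations and the existence of smooth flows on noncompact manifolds}, Probab. Theory Related Fields 100 (1994), 485--511; arXiv:1911.07345.

\bibitem[Lot08]{Lott} J.~Lott, \emph{Some geometric calculations on Wasserstein space}, Comm. Math. Phys. 277 (2008), 423--437. Numbering as in arXiv:math/0612562.

\bibitem[Mar25]{Mar25} A.~Martin, \emph{Stochastic parallel transport on the Wasserstein space and equivariant diffusions on the group of diffeomorphisms over a closed Riemannian manifold}, arXiv:2512.02975.

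\bibitem[Mar26]{Mar26} A.~Martin, \emph{Curvature condition on the Wasserstein space over a closed Riemannian manifold}, arXiv:2611.20989.

\bibitem[Par23]{Par} G.~Parker, \emph{Some convexity criteria for differentiable functions on the $2$-Wasserstein space}, arXiv:2306.09120.

\bibitem[Wan19]{Wang} F.-Y.~Wang, \emph{Image dependent conditional McKean--Vlasov SDEs for measure-valued diffusion processes}, arXiv:1903.02148.

\end{thebibliography}

\end{document}
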